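\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dM}{\partial M}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The nonholonomic Moser theorem up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a bracket-generating distribution on a compact connected manifold with an arbitrary smooth boundary. We show that two volume forms of equal total volume are related by a continuous isotopy tangent to $\tau$, which is smooth except at the boundary points where $\tau+[\tau,\tau]$ is tangent to the boundary.

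At these points volume forms have new invariants. For a generic boundary and a derived flag of constant rank we find all of them: there is one arbitrary function on the tangency locus of each derived distribution. The smooth nonholonomic Moser theorem holds on all smooth domains if and only if $\tau$ has step at most two. In step three it can fail even on the $(\epsilon,\delta)$-domains for which it was stated by Khesin and Lee.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Moser's theorem \cite{Mos}, two volume forms with the same integral over a closed connected manifold are isotopic. A boundary makes no difference to this statement \cite{Ban,DM}. In this paper we study the same question for isotopies tangent to a nonholonomic distribution, where the boundary does make a difference.

Khesin and Lee \cite{KL} proved that on a closed manifold the isotopy can be chosen tangent to any given bracket-generating distribution. Agrachev and Caponigro \cite{AC} then showed that every diffeomorphism isotopic to the identity is reached in this way, and Arguill\`ere and Tr\'elat \cite{AT} obtained Sobolev versions of both results. For manifolds with boundary, the Moser theorem is stated in \cite[Section 2.5]{KL} under the assumption that the interior is an $(\epsilon,\delta)$-domain. It is deduced from the solvability of the subelliptic Neumann problem \cite{Nh}. That argument gives a weak solution, whose smoothness is guaranteed by hypoellipticity only in the interior. Grong and Schmeding \cite{GS} extended the theorem of \cite{AC} to manifolds with boundary, assuming in particular that the allowed flows are transitive on each boundary component. This assumption fails as soon as the boundary has a nondegenerate tangency with the distribution, as happens for a small ball.

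Recall that a distribution $\tau$ is \emph{bracket-generating} if iterated Lie brackets of its sections span every tangent space. It has \emph{step at most two} if the sections and their first brackets suffice. Fields and curves tangent to $\tau$ are called \emph{horizontal}. One may picture a cloud of particles in a container, all obeying the same velocity constraint. The question is whether a smooth motion can rearrange their density at will without any particle crossing the wall.

The answer is governed by the set $B_1$ of boundary points at which $\tau+[\tau,\tau]$ is tangent to the wall. In Section \ref{sec:moser} we prove, with no assumption on the smooth boundary, that equality of total volumes gives a continuous horizontal isotopy which is smooth outside $B_1$. For closed manifolds, and for all distributions of step two, $B_1$ is empty. If smoothness of the isotopy is required only in the interior, its final map can be made a smooth diffeomorphism of the whole manifold.

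In Section \ref{sec:inv} we classify volume forms up to smooth horizontal isotopy when the boundary is generic and the derived flag has constant rank. The first new invariant is the density along $B_1$. The others are normal derivatives of the density, with correction terms, along the tangency loci of the higher derived distributions. For example, on a round ball in the Engel space a volume form has exactly three invariants: its integral and its values at the two poles.

Finally, Section \ref{sec:sharp} shows that these statements are sharp. In step three and higher, one cannot in general ask even for a continuous velocity field. The $(\epsilon,\delta)$-condition does not restore the smooth theorem. Without genericity, small divisors appear and no classification by continuous invariants exists.

We use no subelliptic estimates. Instead we solve the divergence equation by differential operators, an idea that goes back to Gromov \cite[2.3.8]{Gro}, and keep track of the order of vanishing at the boundary. The condition $B_1=\emptyset$ is known in subelliptic analysis as the condition of type at most two, see \cite{DGN}. That smooth domains behave worse beyond step two has been observed for other problems in \cite{Jer,MM}.

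\section{Moser's theorem up to the boundary}\label{sec:moser}

\subsection{Nonholonomic Moser theorems for an arbitrary boundary}
Let $M$ be a compact connected oriented $n$-manifold with smooth, possibly empty, boundary. Let $\tau\subset TM$ be a distribution which is bracket-generating at every point, those of $\dM$ included. Unless we say otherwise, all objects are smooth up to the boundary, and volume forms are positive.

A vector field is \emph{admissible} if it is horizontal and tangent to $\dM$. Two volume forms are \emph{horizontally isotopic}, written $\mu_0\sim\mu_1$, if $\phi_1^*\mu_1=\mu_0$ for the flow $\phi_t$ of a smooth non-autonomous admissible field.

Fix a function $r$ which is positive in the interior and vanishes on $\dM$ with $dr\neq0$. Let $\tau_0$ be the $C^\infty(M)$-module of horizontal fields. The \emph{derived flag} is defined by letting $\tau_{m+1}$ be the module generated by $\tau_m$ and the brackets $[X,Y]$ with $X,Y\in\tau_m$. Put
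\[
\I_m=\{Yr+rg\mid Y\in\tau_m,\ g\in C^\infty(M)\},\qquad
B_m=\{x\in\dM\mid \tau_m(x)\subset T_x\dM\}.
\]
Thus $\I_m$ is an ideal of $C^\infty(M)$ with zero set $B_m$, and $B_0\supset B_1\supset\dots$. The set $B_0$ is the characteristic set of the boundary. By compactness, $\tau_s$ contains all vector fields for some $s\ge1$, so that $B_s=\emptyset$. Let $d\ge 0$ be the least integer with $B_{d+1}=\emptyset$. Nonpositive powers of an ideal are understood to be $C^\infty(M)$.

\begin{thm}\label{thm:main}
Let $\mu_0,\mu_1$ be volume forms on $M$ with $\int_M\mu_0=\int_M\mu_1$.

a) There is a continuous isotopy $\phi_t$ of $M$, with $\phi_0=id$, which fixes $B_1$ pointwise, is the flow of a smooth non-autonomous admissible field on $M\setminus B_1$, and satisfies $\phi_1^*\mu_1=\mu_0$ there.

b) If $\mu_1/\mu_0-1\in\I_1^{2d-1}$, then $\mu_0\sim\mu_1$. In particular, $\mu_0\sim\mu_1$ if $B_1=\emptyset$, or if the two forms agree near $B_1$.
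\end{thm}

One can trade the smoothness of the isotopy at the boundary for that of its final map.

\begin{thm}\label{thm:end}
Let $\psi_t$ be a smooth isotopy of $M$, with $\psi_0=id$, fixing $\dM$ pointwise. Then $\psi_1$ is also the final map of a continuous isotopy which fixes $\dM$ pointwise and, in the interior, is the flow of a smooth non-autonomous horizontal field. If $\int_M\mu_0=\int_M\mu_1$, there is such a diffeomorphism $\psi_1$ with $\psi_1^*\mu_1=\mu_0$.
\end{thm}

\begin{rem}
a) For $\dM=\emptyset$, Theorem \ref{thm:main} is the theorem of \cite{KL}, and the first statement of Theorem \ref{thm:end} follows from \cite{AC}.

b) For step two, and in particular for contact structures, Theorem \ref{thm:main} gives a smooth isotopy however degenerate the characteristic set is.

c) Theorem \ref{thm:end} is the boundary theorem of \cite{KL} without the $(\epsilon,\delta)$-assumption, provided that the velocity is only required to be smooth in the interior. If it is required to be $C^1$ up to the boundary, that theorem is false, see Proposition \ref{prop:ed}.
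\end{rem}

\subsection{Proofs}
Fix a volume form $\mu$, write $\di$ for the divergence with respect to $\mu$, and write $\mu_i=\rho_i\mu$. Let $\N_m\subset\tau_m$ be the submodule of fields tangent to $\dM$, and put
\[
D=\di\N_0,\qquad D_m=\di(r^m\tau_m)\quad(m\ge1).
\]
All functions in these spaces have zero mean. We denote by $(r^k)$ the ideal generated by $r^k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
1) The problem is linear, as in \cite{DM}.

\begin{lem}\label{lem:lin}
One has $\mu_0\sim\mu_1$ if and only if $\rho_0-\rho_1\in D$.
\end{lem}

\noindent\emph{Proof of Lemma.}
The flow of $V_t$ pushes $\rho_0\mu$ forward to $\rho_t\mu$ exactly when $\partial_t\rho_t+\di(\rho_tV_t)=0$. Given an admissible flow, the field $J=\int_0^1\rho_tV_t\,dt$ is admissible and $\di J=\rho_0-\rho_1$. Conversely, given such a field $J$, take
\begin{equation}\label{eq:flow}
\rho_t=(1-t)\rho_0+t\rho_1,\qquad V_t=J/\rho_t .
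\end{equation}
This proves the lemma.

\medskip
2) Next we remove brackets from a vector field without changing its divergence. The operator $a\mapsto\di(aX)$ is the Lie derivative along $X$ acting on the form $a\mu$. Hence
\[
\di(a[X,Y])=\di\big(\di(aY)X-\di(aX)Y\big).
\]
Put $K(X,Y)=(Yr)X-(Xr)Y$; this field annihilates $r$. Replacing $a$ by $r^{m+1}a$, where $m\geq 0$, we get
\begin{equation}\label{eq:key}
\di(r^{m+1}a[X,Y])=\di\Big((m+1)r^maK(X,Y)+r^{m+1}\big(\di(aY)X-\di(aX)Y\big)\Big).
\end{equation}
For $X,Y\in\tau_m$ the field on the right lies in $r^m\N_m$. Since also $r\tau_m\subset\N_m$, it follows that
\begin{equation}\label{eq:chain}
D_{m+1}\subset\di(r^m\N_m)\quad(m\ge0),\qquad\text{and so}\qquad D\supset D_1\supset D_2\supset\dots
\end{equation}
These inclusions respect supports. If a field of $r^m\tau_m$ has compact support in an open set $O$, we may multiply its coefficients $a$ by a cutoff function before each use of \eqref{eq:key}. The resulting admissible field again has compact support in $O$.

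\medskip
3) We need the classical divergence equation in the following form.

\begin{lem}\label{lem:class}
Let $O\subset M$ be open and connected, and let $k\ge 0$. A function $\rho\in(r^k)$ with zero mean and compact support in $O$ equals $\di(r^{k+1}Z)$ for some field $Z$ with compact support in $O$.
\end{lem}

\noindent\emph{Proof of Lemma.}
Use a partition of unity. Let $\rho'$ be a piece of $\rho$ supported in a coordinate half-box in $O$, with coordinates $(x',r)$ and $\mu=g\,dx'dr$. Let $\chi(r)$ be a cutoff in this box, equal to $1$ near $r=0$. The field
\[
\chi(r)\,g^{-1}\Big(\int_0^r\rho'g\,dr\Big)\partial_r
\]
is divisible by $r^{k+1}$, and its divergence equals $\rho'$ near the boundary. After subtracting these divergences, we are left with a function of zero mean and compact support in the connected manifold $O\setminus\dM$. By de Rham's theorem it is the divergence of a field with compact support there. This proves the lemma.

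\medskip
4) The main step is the following.

\begin{prop}\label{prop:key}
Let $O\subset M$ be open, connected and disjoint from $B_{k+1}$, where $k\ge0$. A function $\rho\in(r^k)$ with zero mean and compact support in $O$ is the divergence of an admissible field with compact support in $O$.
\end{prop}

\noindent\emph{Proof of Proposition.}
The ideal $\I_{k+1}$ has no zeros in $O$. So there are $Y\in\tau_{k+1}$ and a function $g$ with $Yr=1+rg$ near the support of $\rho$. For $j\ge k$ and a function $a$ supported in the support of $\rho$, we have
\[
r^ja=\frac1{j+1}\di(r^{j+1}aY)-r^{j+1}\Big(ag+\frac{\di(aY)}{j+1}\Big).
\]
The first term lies in $D_{k+1}$. Repeating this, we reduce to the case $\rho\in(r^s)$, keeping the mean zero and not enlarging the support. Then Lemma \ref{lem:class} gives $\rho=\di(r^{s+1}Z)\in D_s$, because $\tau_s$ contains every field. Step 2 completes the proof of the proposition.

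\medskip
5) We prove part b). For $j\ge0$, $k\ge1$, $b\in\I_1^{k-1}$ and $Y\in\tau_1$,
\[
(j+1)\,r^jb\,Yr=\di(r^{j+1}bY)-r^{j+1}\di(bY),\qquad \di(bY)\in\I_1^{k-2}.
\]
Therefore $r^j\I_1^k\subset D+r^{j+1}\I_1^{k-2}$. Applying this $d$ times gives
\begin{equation}\label{eq:det}
\I_1^{2d-1}\subset D+(r^d).
\end{equation}
So $\rho_0-\rho_1$ is, modulo $D$, a function of zero mean in $(r^d)$. It lies in $D$ by Proposition \ref{prop:key} with $O=M$ and $k=d$, and Lemma \ref{lem:lin} applies. A function vanishing near $B_1$ lies in every power of $\I_1$, which gives the last assertion of b).

\medskip
6) For part a) we may assume $B_1\ne\emptyset$. Choose a Riemannian metric and put $\delta=\dist(\cdot,B_1)$. Take a Whitney cover of $M\setminus B_1$, cf.\ \cite[Chapter VI]{St}. This is a locally finite cover by balls $O_j$ with centres $x_j$ and radii $\delta(x_j)/2$, which splits into finitely many classes of pairwise disjoint balls. It carries a partition of unity $\chi_j$, supported in the concentric balls of radii $\delta(x_j)/3$, with $|d\chi_j|\le C/\delta$. Let $L$ be the number of classes.

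By Lemma \ref{lem:class}, $\rho_0-\rho_1=\di(rZ)$ for a smooth field $Z$. The functions $f_j=\di(\chi_jrZ)$ have zero mean, and they are uniformly bounded because $r\le C\delta$. By Proposition \ref{prop:key} with $k=0$, we have $f_j=\di J_j$ with $J_j$ admissible and compactly supported in $O_j$. Let $f^l$ and $J^l$ be the sums of $f_j$ and $J_j$ over the $l$th class. For a large integer $N$, the functions
\[
\rho_0-\frac iN(\rho_0-\rho_1)-\frac1N(f^1+\dots+f^l),\qquad 0\le i<N,\quad 0\le l\le L,
\]
are smooth and positive on $M\setminus B_1$. They form a chain from $\rho_0$ to $\rho_1$, each link of which has difference $\di(J^l/N)$.

Join the two densities of each link by the flow \eqref{eq:flow}. This flow preserves every ball of the $l$th class and is the identity outside them. Hence it is complete, and it moves a point $x$ by at most $2\delta(x)$. It therefore extends, by the identity on $B_1$, to a continuous isotopy of $M$. Concatenate these $NL$ isotopies, changing time so that the velocity vanishes near the junctions. This proves a).
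\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
1) Let $O$ be a connected open subset of the interior, and let $G(O)$ be the group of time-one maps of non-autonomous horizontal fields with compact support in $O$. We claim that $G(O)$ contains the final map of every isotopy with compact support in $O$. This is the theorem of \cite{AC} with control of supports, and we follow its scheme.

At a point $o\in O$, the span of the vectors $(g_*X)(o)$, for $g\in G(O)$ and horizontal $X$, contains all iterated brackets. So finitely many fields $Y_i=g_{i*}X_i$, $1\le i\le n$, form a frame near $o$. By the fragmentation lemma, it suffices to treat a diffeomorphism $\psi$ which is $C^1$-close to the identity and supported in a small neighbourhood of such a point. The implicit function theorem gives
\[
\psi(x)=e^{a_n(x)Y_n}\cdots e^{a_1(x)Y_1}x,
\]
where the functions $a_i$ are $C^1$-small and supported in the support of $\psi$. Replace $(a_1,\dots,a_n)$ by $(a_1,\dots,a_{i-1},ta_i,0,\dots,0)$ for $t\in[0,1]$ and $i=1,\dots,n$ in turn. We obtain an isotopy from $id$ to $\psi$ whose velocity on the $i$th stage is a multiple of $Y_i$. The flow of this stage is conjugate by $g_i$ to a horizontal flow. Hence $\psi\in G(O)$.

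2) For $\dM=\emptyset$ this proves the first statement. Otherwise, cut the isotopy $\psi_t$ into short pieces. We may then assume $\psi_1(x)=\exp_x\xi(x)$, where $\xi$ vanishes on $\dM$ and $\|\xi\|_{C^1}\le\eta$ with $\eta$ small. Take a Whitney cover as above, now with $\delta=\dist(\cdot,\dM)$, and let $\chi^l$ be the sum of the $\chi_j$ over the $l$th class. Since $|\xi|\le\eta\delta$, the maps
\[
x\mapsto\exp_x\big((\chi^1+\dots+\chi^{l-1}+t\chi^l)(x)\,\xi(x)\big),\qquad t\in[0,1],\quad 1\le l\le L,
\]
are $C\eta$-close to the identity in $C^1$ and move $x$ by at most $\eta\delta(x)$. For small $\eta$ they are diffeomorphisms of the interior. They form an isotopy from $id$ to $\psi_1$ whose $l$th stage is a union of isotopies with compact supports in the disjoint balls of the $l$th class.

By step 1, replace each of these by a horizontal isotopy in the same ball with the same final map. As before, the result extends continuously by the identity on $\dM$.

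3) For the last statement, write $\rho_0-\rho_1=\di(rZ)$ by Lemma \ref{lem:class}, and let $\psi_t$ be the flow \eqref{eq:flow} with $J=rZ$.
\end{proof}

\section{Invariants of volume forms}\label{sec:inv}

\subsection{The classification for a generic boundary}

\begin{defn}
The boundary is \emph{$m$-regular} if every point $x\in B_m$ has a neighbourhood in which $\tau_m$ has constant rank, and if, for a local frame $X_1,\dots,X_k$ of $\tau_m$, the functions $X_1r,\dots,X_kr$ restricted to $\dM$ have independent differentials at $x$. It is \emph{regular} if it is $m$-regular for all $m\ge0$.
\end{defn}

In this case $B_m$ is a closed submanifold of $\dM$. The independence condition says that the field of tangent hyperplanes of $\dM$ is transversal to the set of hyperplanes containing $\tau_m$. Consider domains $M$ in a fixed ambient manifold. By Thom's transversality theorem, a generic boundary is $0$-regular for every $\tau$. It is regular whenever the derived flag has constant rank, for instance for every left-invariant distribution on a Lie group.

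\begin{thm}\label{thm:inv}
Suppose that $\dM$ is regular. There are continuous linear maps
\[
\Lambda_m:C^\infty(M)\to C^\infty(B_m),\qquad \Lambda_m(r^{m-1}f)=f|_{B_m},\qquad 1\le m\le d,
\]
such that $\rho_0\mu\sim\rho_1\mu$ if and only if
\[
\int_M\rho_0\,\mu=\int_M\rho_1\,\mu\qquad\text{and}\qquad\Lambda_m\rho_0=\Lambda_m\rho_1\quad\text{for }1\le m\le d.
\]
These maps identify the set of horizontal isotopy classes of volume forms of total volume $1$ with
\[
C^\infty(B_1,\Real_{>0})\times C^\infty(B_2)\times\dots\times C^\infty(B_d).
\]
\end{thm}

In particular, $\Lambda_1$ is the restriction to $B_1$. The proof gives a recursive formula for all $\Lambda_m$. To decide whether there are any invariants besides the total volume, no constant rank assumption is needed.

\begin{thm}\label{thm:iff}
Suppose that $\dM$ is $0$-regular. Then all volume forms of equal total volume are horizontally isotopic if and only if $B_1=\emptyset$. If $B_2=\emptyset$, two forms of equal total volume are horizontally isotopic if and only if $\mu_1/\mu_0-1\in\I_1$.
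\end{thm}

\subsection{Proofs}
Regularity turns the first inclusion in \eqref{eq:chain} into an equality.

\begin{lem}\label{lem:koszul}
If $\dM$ is $m$-regular, then $\di(r^m\N_m)=D_{m+1}$.
\end{lem}

\begin{proof}
We show that $\N_m$ is generated by $r\tau_m$ and the fields $K(X,Y)$ with $X,Y\in\tau_m$. By a partition of unity, this is a local statement. Let $V\in\N_m$.

In the interior, $V=r\cdot(V/r)$. Near a boundary point outside $B_m$, choose $X\in\tau_m$ with $Xr=1$. Then $V=K(V,X)+(Vr)X$, and $Vr$ is divisible by $r$.

Near a point of $B_m$, write $V=\sum a_iX_i$ and $p_i=X_ir$. On $\dM$ we have $\sum a_ip_i=0$, and the $p_i$ are part of a coordinate system. The Koszul complex of a set of coordinate functions is exact. Hence $a_i=\sum_jb_{ij}p_j$ on $\dM$, with smooth $b_{ij}=-b_{ji}$. Extending the $b_{ij}$ to $M$, we get
\[
V-\sum_{i<j}b_{ij}K(X_i,X_j)\in r\tau_m .
\]

Now $\di(r^m\cdot r\tau_m)\subset D_{m+1}$ by definition, and $\di(r^maK(X,Y))\in D_{m+1}$ by \eqref{eq:key}. The opposite inclusion is \eqref{eq:chain}.
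\end{proof}

We shall repeatedly use the formula
\begin{equation}\label{eq:lead}
\di(r^mY)=r^{m-1}(m\,Yr+r\di Y),\qquad m\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Lemma \ref{lem:koszul} gives $D=D_1$, and $D_1\subset\I_1$ by \eqref{eq:lead}. By Lemma \ref{lem:lin}, horizontally isotopic forms satisfy $\rho_0-\rho_1\in\I_1$. In particular they agree on $B_1$, which fails for some pairs of equal total volume if $B_1\neq\emptyset$. The converse statements are Theorem \ref{thm:main} b) with $d=0$ and $d\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
1) We first show that
\begin{equation}\label{eq:filt}
D\cap(r^{m-1})=D_m\qquad\text{for all }m\ge1.
\end{equation}
For $m=1$ this is Lemma \ref{lem:koszul}. Assume it for some $m$, and let $\rho\in D\cap(r^m)$. Then $\rho=\di(r^mY)$ with $Y\in\tau_m$. By \eqref{eq:lead}, $Yr$ vanishes on $\dM$, that is, $Y\in\N_m$. So $\rho\in D_{m+1}$ by Lemma \ref{lem:koszul}. The inclusion $D_{m+1}\subset D\cap(r^m)$ follows from \eqref{eq:chain} and \eqref{eq:lead}.

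\medskip
2) Fix continuous linear extension operators $e_m:C^\infty(B_m)\to C^\infty(M)$. We claim that for every $\rho\in C^\infty(M)$ there are unique $f_m\in C^\infty(B_m)$ with
\begin{equation}\label{eq:normal}
\rho-\sum_{m=1}^dr^{m-1}e_m(f_m)\in D+(r^d).
\end{equation}

For existence, start from $\rho^{(1)}=\rho$. Given $\rho^{(m)}$, put $f_m=\rho^{(m)}|_{B_m}$. By $m$-regularity and Hadamard's lemma,
\[
\rho^{(m)}-e_m(f_m)=Yr+rg,\qquad Y\in\tau_m,
\]
where $Y$ and $g$ can be chosen to depend linearly and continuously on $\rho^{(m)}$. Set $\rho^{(m+1)}=g-\frac1m\di Y$. Then \eqref{eq:lead} gives
\[
r^{m-1}\rho^{(m)}=r^{m-1}e_m(f_m)+\tfrac1m\di(r^mY)+r^m\rho^{(m+1)}.
\]
Summing over $m=1,\dots,d$, we obtain \eqref{eq:normal}.

For uniqueness, suppose that $\sum r^{j-1}e_j(f_j)+r^dg\in D$, and let $m\le d$ be the least index with $f_m\neq0$. This function is divisible by $r^{m-1}$. By \eqref{eq:filt} it equals $\di(r^mY)$ with $Y\in\tau_m$. Divide by $r^{m-1}$ and restrict to $B_m$. By \eqref{eq:lead} we get $f_m=m\,Yr|_{B_m}=0$, a contradiction.

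\medskip
3) Define $\Lambda_m\rho=f_m$. These maps are linear and continuous by construction. If $\rho=r^{m-1}f$, we may take $f_j=0$ and $Y=0$ in the first $m-1$ steps, so $\Lambda_m\rho=f|_{B_m}$.

By step 2, all $\Lambda_m\rho$ vanish if and only if $\rho\in D+(r^d)$. By Proposition \ref{prop:key}, the functions of zero mean in $D+(r^d)$ are exactly those of $D$. Lemma \ref{lem:lin} now gives the stated criterion.

\medskip
4) Let $f_1>0$ and $f_2,\dots,f_d$ be given. The function $\sum r^{m-1}e_m(f_m)$ is positive near $B_1$. Choose a positive function $\rho$ with $\int_M\rho\,\mu=1$ which agrees with it in a small neighbourhood of $B_1$. The difference of the two functions lies in $D+(r^d)$ by \eqref{eq:det}. Hence $\Lambda_m\rho=f_m$ for all $m$. Conversely, $\Lambda_1\rho>0$ for every positive $\rho$.
\end{proof}

\subsection{Examples}

\begin{exmp}
On $\Real^4$ consider the Engel distribution, spanned by $X_1=\partial_1+x_2\partial_3+x_3\partial_4$ and $X_2=\partial_2$. Let $M$ be the ball $|x|\le R$. The module $\tau_1$ is spanned by $X_1,\partial_2,\partial_3$, and $\tau_2$ contains all fields.

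The set $B_0$ is given on the sphere by $x_2=0$ and $g=x_1+x_2x_3+x_3x_4=0$. A dependence between $d|x|^2$, $dx_2$ and $dg$ at such a point would mean $(x_1,x_3,x_4)=\lambda(1,x_4,x_3)$. Then $\lambda=-\lambda x_4^2$, so $x=0$, which is not on the sphere. The additional equation $x_3=0$ cuts out, transversally, the two points $B_1=\{(0,0,0,\pm R)\}$.

Thus two volume forms on this ball are horizontally isotopic if and only if they have the same total volume and agree at the two poles.
\end{exmp}

\begin{exmp}
Suppose that each $\tau_m$ has constant rank $k_m$, and let $M$ be a small coordinate ball. After rescaling it to the unit ball, the $\tau_m$ are $C^\infty$-close to constant distributions. So the boundary is regular, and $B_m$ is a sphere of dimension $n-1-k_m$ when $k_m<n$. For a Goursat distribution $k_m=m+2$. If $n\ge4$, its volume forms of total volume $1$ on a small ball are classified by
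\[
C^\infty(S^{n-4},\Real_{>0})\times C^\infty(S^{n-5})\times\dots\times C^\infty(S^0).
\]
\end{exmp}

\begin{rem}
The horizontal gradient of a smooth solution of the Neumann problem $\Delta^\tau u=\rho$ considered in \cite{KL} is an admissible field. So for a $0$-regular boundary this problem has no smooth solution unless $\rho$ vanishes on $B_1$.
\end{rem}

\section{Sharpness of the results}\label{sec:sharp}

\subsection{Step two and step three}
The isotopy in Theorem \ref{thm:main} a) cannot in general have a continuous velocity.

\begin{prop}\label{prop:cont}
Let $\tau$ be a distribution on a manifold without boundary, and suppose that $\tau_1$ does not span the tangent space at a point $o$. There is a closed coordinate ball $M$ with $o\in\dM$ and with the following property. Let $\phi_t$ be a continuous isotopy of $M$, with $\phi_0=id$, whose trajectories are integral curves of a continuous non-autonomous horizontal field $V_t$. If $\phi_1$ pushes $\mu_0$ forward to $\mu_1$, then these volume forms agree at $o$.
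\end{prop}

\begin{proof}
Choose a function $w$ with $w(o)=0$ whose differential at $o$ is nonzero and annihilates $\tau_1(o)$. Let $X_1,\dots,X_n$ be a local frame whose first $k$ members span $\tau$. The numbers $X_jX_iw(o)$, $i,j\le k$, are symmetric in $i$ and $j$. So, by adding a quadratic form to $w$, we can achieve $X_jX_iw(o)=0$ for all $j\le n$ and $i\le k$. In coordinates centred at $o$ with $x_n=w$, this means that $X_iw=O(|x|^2)$ for $i\le k$.

Take $M=\{|x|^2\le a x_n\}$ with $a>0$ small. On $M$ we have $|V_tw|\le C|V_t|\,w$. By Gronwall's inequality, $w(\phi_t(x))$ and $w(x)$ are comparable, uniformly in $t$ and $x$. In particular $o$ is fixed, so $V_t(o)=0$ for all $t$. Trajectories starting near $o$ stay near $o$, where $V_t$ is small. Therefore $w(\phi_1(x))/w(x)\to1$ as $x\to o$.

Let $E_c=M\cap\{w\le c\}$. For every $\eta>0$ and all small $c$ we get
\[
E_{(1-\eta)c}\subset\phi_1(E_c)\subset E_{(1+\eta)c}.
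\]
As $c\to0$, the volume $\mu_i(E_c)$ is asymptotic to $A\rho_i(o)\,c^{(n+1)/2}$, with $A>0$ independent of $i$. Since $\mu_1(\phi_1(E_c))=\mu_0(E_c)$, it follows that $\rho_0(o)=\rho_1(o)$.
\end{proof}

Together with Theorem \ref{thm:main} b), this gives the following.

\begin{cor}
Let $\tau$ be a bracket-generating distribution on an oriented manifold without boundary. Volume forms of equal total volume are horizontally isotopic on every compact connected domain with smooth boundary if and only if $\tau$ has step at most two.
\end{cor}

\subsection{The case of $(\epsilon,\delta)$-domains}
Let $d_\tau$ be a Carnot--Carath\'eodory distance. An open set $\Omega$ is an \emph{$(\epsilon,\delta)$-domain} if any $P,Q\in\Omega$ with $d_\tau(P,Q)\le\delta$ are joined in $\Omega$ by a curve of length at most $d_\tau(P,Q)/\epsilon$, each point $S$ of which satisfies
\[
\min\{d_\tau(P,S),d_\tau(Q,S)\}\le d_\tau(S,\partial\Omega)/\epsilon .
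\]
Let $\Tor=\Real/2\pi\mathbb Z$ and $M=\Tor^2\times[0,1]$, with coordinates $(x,y,z)$. Let $\tau$ have the orthonormal frame $X_1=\partial_x+h\partial_z$, $X_2=\partial_y+b\partial_z$, where
\[
h=(1-\cos x)+(1-\cos y)(1+\tfrac12\cos x),\qquad b=\tfrac12\sin x\sin y .
\]
Then $[X_1,X_2]=-\sin y\,\partial_z$, so $\tau$ is bracket-generating of step three.

\begin{prop}\label{prop:ed}
The interior of $M$ is an $(\epsilon,\delta)$-domain for some $\epsilon,\delta>0$. Nevertheless, the flow of every non-autonomous admissible field of class $C^1$ fixes the origin and has Jacobian $1$ there. Hence it cannot relate two volume forms which differ at the origin.
\end{prop}

\begin{proof}
1) A field $V=a_1X_1+a_2X_2$ is tangent to $\{z=0\}$ when $a_1h+a_2b=0$ there. The Taylor series of $h$ and $b$ begin with the coprime quadratic forms $x^2/2+3y^2/4$ and $xy/2$. Comparing terms of degrees two and three, we see that $a_1,a_2$ and their derivatives in $x,y$ vanish at the origin. So $V$ and $\di V$ vanish at the origin. This proves the second statement.

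\medskip
2) We measure distances in $\Tor^2\times\Real$. The length of a horizontal curve is that of its projection to $\Tor^2$. Write $|q|$ for the distance from $q\in\Tor^2$ to the origin, and put $H(q,\ell)=\ell(|q|+\ell)^2$ for $0<\ell\le1$. Below, $c$ and $C$ denote positive absolute constants. Since $c|q|^2\le h\le C|q|^2$ and $|b|\le C|q|^2$, we have:

(i) a horizontal path of length at most $\ell$ starting over $q$ changes $z$ by at most $CH(q,\ell)$;

(ii) the flow of $X_1$ for time $\ell$, starting over $q$, raises $z$ by at least $cH(q,\ell)$.

Also $H(q,\kappa\ell)\le\kappa H(q,\ell)$ for $\kappa\le1$, and $H(q',\ell)\le9H(q,\ell)$ if $q'$ is within $2\ell$ of $q$. Combining this with (i), we get:

(iii) a point of height at least $cH(q,\ell)$, whose projection is within $2\ell$ of $q$, is at distance at least $c'\ell$ from $\{z=0\}$, where $c'>0$ depends only on $c$.

\medskip
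3) Let $P,Q$ be nearby interior points. We assume that their heights are at most $2/3$; otherwise we use $-X_1$ and the boundary $\{z=1\}$. Put $\ell=2d_\tau(P,Q)$ and $R=N\ell$, where $N$ is a large constant. Let $q$ be the projection of $P$, and let $\sigma$ be the projection of a horizontal path from $P$ to $Q$ of length at most $\ell$.

Move $P$ and $Q$ along $X_1$ for time $R$, to points $P'$ and $Q'$. By (ii) and (iii), after time $t$ these two trajectories are at distance at least $ct$ from $\{z=0\}$. The heights of $P'$ and $Q'$ are at least $cH(q,R)$.

Translate $\sigma$ by $R$ in the $x$-direction and lift it horizontally from $P'$. The lift ends at a point $Q''$ with the same projection as $Q'$. Let $y_0$ be the $y$-coordinate of $Q$. Since $d(h\,dx+b\,dy)=-\sin y\,dx\wedge dy$, Stokes' formula shows that the heights of $Q''$ and $Q'$ differ by at most $R\ell(|\sin y_0|+\ell)$.

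Now consider a coordinate square of side $\ell$ with a corner at the projection of $Q'$. For a suitable choice of the sign below, the lift of its boundary changes the height by
\[
\ell\,|\cos y_0-\cos(y_0\pm\ell)|\ge c\ell^2(|\sin y_0|+\ell),
\]
upwards or downwards according to the orientation. So at most $CN$ such loops, the last one narrowed in the $x$-direction, lead from $Q''$ to $Q'$.

By (i), the resulting path from $P'$ to $Q'$ never goes lower than the smaller of their heights minus $CN^{-1}H(q,R)$. Fix $N$ so large that this is at least half of the smaller height. By (iii) the path stays at distance at least $cR$ from $\{z=0\}$, and its length is at most $CR$. If $\delta$ is small, the whole curve $PP'Q'Q$ is far from $\{z=1\}$, and it has the required properties. The same curves work for the intrinsic distance of $M$, which is at least $d_\tau$ and is bounded by their lengths.
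\end{proof}

\subsection{Degenerate boundaries}
The regularity assumptions cannot be omitted from Theorems \ref{thm:inv} and \ref{thm:iff}.

\begin{exmp}
On $\Tor^2\times[0,1]$, with the flat volume form, let $\tau$ be spanned by $\partial_x+(1-\cos y)\partial_z$ and $\partial_y$. Here $B_1=\dM\cap\{y=0\}$ is not empty. The field $\partial_y$ is admissible, so $D$ contains every function whose averages in $y$ vanish. Any function of zero mean is therefore equal, modulo $D$, to one that vanishes near $\{y=0\}$. The latter lies in $D$ by \eqref{eq:det} and Proposition \ref{prop:key}. So all volume forms of equal total volume are horizontally isotopic.
\end{exmp}

\begin{prop}
There is a bracket-generating distribution on $\Tor^4\times[0,1]$ for which some horizontal isotopy class of volume forms is not closed in the $C^\infty$ topology. In particular, the classes are not separated by continuous invariants.
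\end{prop}

\begin{proof}
Use coordinates $(\theta_1,\theta_2,x,y,z)$ and the flat volume form $\mu$. Put $\xi=1-\cos x$ and $\eta=1-\cos y$, and let $\alpha$ be a Liouville number. Let $\tau$ be spanned by
\[
W=\partial_{\theta_1}+\alpha\partial_{\theta_2},\quad X_1=\partial_x+\xi^2\partial_z,\quad X_2=\partial_y+\eta^2\partial_z,\quad X_3=\partial_{\theta_2}+\xi\eta\,\partial_z .
\]
Brackets of $X_3$ with $X_1$ and $X_2$ give all the fields $\partial_x^i\partial_y^j(\xi\eta)\,\partial_z$ with $i+j\ge1$. As $\xi\eta$ is analytic and nonconstant, $\tau$ is bracket-generating.

If $V=a_0W+\sum_{i=1}^3a_iX_i$ is admissible, then $a_1\xi^2+a_2\eta^2+a_3\xi\eta=0$ on $\{z=0\}$. The monomials $x^4,y^4,x^2y^2$ satisfy no relation with constant or linear coefficients. Hence $a_1,a_2,a_3$ and their derivatives in $x,y$ vanish on the torus $\Sigma=\{x=y=z=0\}$. It follows that $\di V=Wa_0$ on $\Sigma$.

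Since $\alpha$ is Liouville, there is a small smooth function $f(\theta_1,\theta_2)$ of zero mean which is not of the form $Wa$ with $a$ smooth. So $f\notin D$. On the other hand, its Fourier partial sums $f_k$ have the form $Wa=\di(aW)$, and so lie in $D$. By Lemma \ref{lem:lin}, the forms $(1+f_k)\mu$ are horizontally isotopic to $\mu$, while their limit $(1+f)\mu$ is not.
\end{proof}

\begin{rem}
When the derived flag changes rank at points of the sets $B_m$, Theorems \ref{thm:main}, \ref{thm:end} and \ref{thm:iff} still apply. In that case, if $B_2\ne\emptyset$, we do not obtain a complete list of invariants.
\end{rem}

\end{document}
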